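# Sharp Berry–Esseen bounds for simplex counts and Euler characteristics in random connection models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pabst proved quantitative central limit theorems for linear combinations of finitely many simplex counts in the random connection model, in two asymptotic regimes. We prove one non-asymptotic Kolmogorov bound that holds for all connection functions, intensities and windows, and that covers the untruncated Euler characteristic. It involves only a truncated third moment. For simplex counts, and for every non-negative Poisson U-statistic of finite order, we prove a matching lower bound. This determines the Kolmogorov distance to the normal law up to constants depending only on the order, and gives a necessary and sufficient condition for asymptotic normality.

## 1. Introduction

### 1.1 The model

Let $\mu$ be a finite diffuse measure on a Borel space $\mathbb X$, and put $n=\mu(\mathbb X)$. A *configuration* is a finite set $\xi\subset\mathbb X$ with a mark $U_J\in[0,1]$ attached to each $J\subset\xi$ with $|J|\ge2$. Subsets of a configuration inherit its marks. Let $\eta$ be a Poisson process of intensity $\mu$ with independent uniform marks.

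Fix symmetric measurable functions $\varphi_j:\mathbb X^{j+1}\to[0,1]$, $j\ge1$. A non-empty configuration $S$ is a *simplex* if $U_J\le\varphi_{|J|-1}(J)$ for all $J\subset S$ with $|J|\geq 2$. The simplices in $\eta$ form the random complex of Pabst [20], where $\mathbb X$ is the observation window and $\mu=\beta\lambda$.

Let $f_j$ be the number of simplices with $j+1$ vertices, and put
$$\chi_a=\sum_{j\ge0}a_jf_j,\qquad \deg(x)=\int\varphi_1(x,y)\,\mu(dy).$$
We always assume $|a_j|\le b^{j+1}$ for some $b$. We call $\chi_a$ *truncated at $\alpha$* if $a_j=0$ for $j>\alpha$. The Euler characteristic is the case $a_j=(-1)^j$.

For a random variable $F$, let $d_K(F)$ be the Kolmogorov distance between $(F-\mathbb EF)/\sqrt{\operatorname{Var}F}$ and a standard normal variable $\mathcal N$.

### 1.2 Previous results

For $\chi_a$ truncated at $\alpha$, with $a_\alpha\ne0$, Pabst proves $d_K(\chi_a)=O(n^{-1/2})$ for a fixed window and growing intensity [20, Theorem 6.2]. He proves the same rate for growing windows [20, Theorem 6.6] under the conditions
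$$\sup_x\int\varphi_1(x,y)^{1/2}\lambda(dy)<\infty,\qquad \mathbb Ef_\alpha\ge cn. \tag{P}$$
In the marked stationary case he deduces a multivariate central limit theorem under (P) [20, Theorem 7.3].

The strongest related results that I know are the following.

* The second-order Poincaré inequalities of [15, 16], recently sharpened in [25], require fourth moments of first and second difference operators.
* Trauthwein [23] needs only moments of order $2+\delta$. The resulting Kolmogorov rate is $n^{-\delta/(2+\delta)}$, even for compound Poisson sums.
* For Poisson U-statistics with non-negative kernels, the distance to normality is bounded through contraction norms, or by the square root of the fourth cumulant [7, 14, 21]. For a single chaos with a signed kernel, see [6, 24].
* In the random connection model, Can and Trinh [3] prove qualitative limit theorems under stabilization and $2+\delta$ moments. Liu and Privault [18] obtain rates for subgraph counts from cumulant bounds.
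* The untruncated Euler characteristic of Vietoris–Rips or Čech complexes is treated in [13, 22].
* For clique counts in the scale-free age-dependent model with parameter $\gamma<1/2$, Hirsch, Lachièze-Rey and Owada [12] prove the Wasserstein rate $n^{-(p-1)/2}$ for $1<p<1/\max(2\gamma,1-\gamma)$. This is always slower than $n^{-1/4}$.

### 1.3 The main theorem

Let $h$ be a measurable real function of configurations with $h(\emptyset)=0$. Put $H=|h|$ and
$$F(\xi)=\sum_{S\subset\xi}h(S),\qquad \bar F(\xi)=\sum_{S\subset\xi}H(S).$$
Functionals written without an argument are evaluated at $\eta$. We assume $\mathbb E\bar F^2<\infty$ and $\sigma^2=\operatorname{Var}F>0$. We say that $h$ has *order $m$* if $h(S)=0$ for $|S|>m$.

The choice $h(S)=a_{|S|-1}\mathbf 1\{S\text{ is a simplex}\}$ gives $F=\chi_a$, and then $\bar F\le(1+b)^{|\eta|}$ has all moments. Subgraph counts and ordinary Poisson U-statistics are also of this form.

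Let $\nu=\sum_{k\ge0}\mu^k/k!$, equipped with independent uniform marks. Thus $\nu$ is $e^n$ times the law of $\eta$. Write $S\oplus B$ for the union of two disjoint configurations, with fresh independent uniform marks on the subsets that meet both. For a kernel $g$, define
$$\hat g(J)=\int\mathbb E\,g(J\oplus B)\,\nu(dB)\quad(J\neq\emptyset),\qquad\hat g(\emptyset)=0 .$$
Put $\ell=\hat H$. For $F=f_k$, the number $\ell(J)$ is the expected number of $k$-simplices containing $J$. Put also $H_*(S)=16^{|S|}H(S)$ and $\ell_*=\widehat{H_*}$.

Finally, let $N_x=\sum_{x\in S\subset\eta}H(S)$ and $\Psi(t)=\min(t^2,t^3)$, and define
$$L=\int\Psi(\ell/\sigma)\,d\nu,\qquad L_*=\int\Psi(\ell_*/\sigma)\,d\nu,\qquad \Lambda=\mathbb E\sum_{x\in\eta}\Psi(N_x/\sigma).$$

**Theorem 1.** *Below, $C$ is an absolute constant, and $c_m,C_m,C_m'>0$ depend only on $m$.*

*(a) For every kernel, of finite or infinite order, $d_K(F)\le CL_*$.*

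*(b) If $h$ has order $m$, then $d_K(F)\le C_mL\le C_m'\Lambda$.*

*(c) If $h\ge0$ has order $m$, then also $d_K(F)\ge c_m\Lambda$. Hence*
$$d_K(F)\asymp_m L\asymp_m\Lambda .$$
*Moreover, $d_K(F)\le C_m\,\mathbb E(F-\mathbb EF)^3/\sigma^3$.*

Since $\Psi(t)\le t^3$, part (b) says that of the six terms $\gamma_1,\dots,\gamma_6$ in [16, 20], the third-moment term $\gamma_3$ alone suffices when it is computed for $\bar F/\sigma$.

In the setting of (c) we have $\mathbb E\sum_xN_x^2\le m\sigma^2$, by (5) below. So an arbitrary sequence of non-negative kernels of bounded order is asymptotically normal **if and only if**
$$\sigma^{-2}\,\mathbb E\sum_{x\in\eta}N_x^2\,\mathbf 1\{N_x>\varepsilon\sigma\}\to0\qquad\text{for every }\varepsilon>0 .$$
For independent summands, two-sided bounds of this kind go back to Hall and Barbour [11].

### 1.4 Consequences for the random complex

The first consequence removes the square root and the lower bound in (P), as well as the truncation.

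**Theorem 2.** *Suppose that $\sup_x\deg(x)\le d_*$.*

*(i) If $a_0\ne0$, then $\operatorname{Var}\chi_a\asymp n$ and $d_K(\chi_a)\le Cn^{-1/2}$. No truncation is needed. If the $a_j$ are integers and $n\ge1$, then $d_K(\chi_a)\asymp n^{-1/2}$. The constants depend only on $a_0,b,d_*$.*

*(ii) If $\chi_a$ is truncated at $\alpha$, then $\sigma^2\asymp\sum_ja_j^2\,\mathbb Ef_j$ and $d_K(\chi_a)\le C\|a\|_\infty/\sigma$, with constants depending only on $\alpha,d_*$. For a fixed integer vector $a$, we have $d_K(\chi_a)\asymp\min(1,1/\sigma)$.*

Next consider the marked stationary model. Here $\mathbb X=\mathcal O\times\mathbb A$ with $\mathcal O\subset\mathbb R^d$, the intensity is $\mu=\beta\,\mathrm{Leb}\otimes\mathbb Q$ for a probability measure $\mathbb Q$, and the $\varphi_j$ are translation invariant. Fix $1\le\alpha<\infty$. In the model on all of $\mathbb R^d$, add a vertex at the origin with a $\mathbb Q$-distributed mark. Let $N_o$ be the number of simplices of dimension at most $\alpha$ that contain it.

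**Theorem 3.** *Suppose that $\mathbb EN_o^2<\infty$ and that the added vertex lies in an $\alpha$-simplex with positive probability. Let $\mathcal O$ run through convex bodies whose inradius tends to infinity. Then $|\mathcal O|^{-1/2}(f_j-\mathbb Ef_j)_{0\le j\le\alpha}$ converges in law to a non-degenerate Gaussian vector. If $\mathbb EN_o^{2+\delta}<\infty$ for some $\delta\in(0,1]$, then*
$$\sup_{0\neq a\in\mathbb R^{\alpha+1}}d_K(\chi_a)=O(|\mathcal O|^{-\delta/2}).$$
*The condition $\mathbb EN_o^2<\infty$ is necessary for the variances of $f_0,\dots,f_\alpha$ to be $O(|\mathcal O|)$.*

Finally, consider the age-dependent model of [12]. Here $\mathbb X=(\mathbb R/n\mathbb Z)\times(0,1]$ with Lebesgue measure. Points $(x,u)$ and $(y,v)$ with $u\le v$ are adjacent if $|x-y|\le\theta u^{-\gamma}v^{\gamma-1}$, where $\theta>0$ and $0<\gamma<1$. The simplices are the cliques.

**Theorem 4.** *For each $j\ge1$, as $n\to\infty$,*
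$$d_K(f_j)\asymp r_n:=\begin{cases}n^{-1/2},&\gamma<1/3,\\ n^{-1/2}\log n,&\gamma=1/3,\\ n^{1-1/(2\gamma)},&1/3<\gamma<1/2,\\ 1,&\gamma\ge1/2.\end{cases}$$
*For $\gamma<1/2$, the untruncated Euler characteristic satisfies $d_K=O(r_n)$.*

**Scope.** The general lower bound is claimed only for $h\ge0$. For signed kernels with strong cancellation, the upper bound need not be sharp.

However, $H$ cannot be replaced by $h$ in the definition of $N_x$. Take $\varphi_1\equiv1$ and $F=f_1-nf_0$. Adding a point changes $F$ by $|\eta|-n$, and $\sigma^2=n^2/2$. The signed version of $\Lambda$ is therefore $O(n^{-1/2})$, yet the standardized $F$ converges to $(\mathcal N^2-1)/\sqrt2$.

**Method.** We use Stein's method with local decompositions, in the spirit of [1, 5]. The main new step is in Section 3. On a space of band-limited functions, the random convolution operator in Stein's identity is invertible with high probability. Inverting it allows a further integration by parts, which avoids the Cauchy–Schwarz step that produces the square roots in earlier bounds. The resulting estimate is linear in the cumulants, so truncation loses nothing.

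## 2. Preliminaries

The multivariate Mecke equation [17, Theorem 4.4], applied after integrating out the marks, gives
$$\mathbb E\sum_{S\subset\eta}G(S,\eta)=\int\mathbb E\,G(S,S\oplus\eta)\,\nu(dS) \tag{1}$$
for non-negative or integrable $G$. Multiplying by $e^n$ gives the equivalent form
$$\int\sum_{S\subset A}G(S,A)\,\nu(dA)=\iint\mathbb E\,G(S,S\oplus B)\,\nu(dS)\,\nu(dB).$$
In particular, a property that holds almost surely for $\eta$ holds almost surely for $S\oplus\eta$, for $\nu$-almost every $S$.

Two consequences of (1) are
$$\mathbb E\sum_{S\subset\eta}g(S)\sum_{\emptyset\ne J\subset S}G(J)=\int\hat g\,G\,d\nu, \tag{2}$$
$$\mathbb E\sum_{\substack{A,S\subset\eta\\ S\cap A\neq\emptyset}}G(A,S\cap A)\,g(S)=\mathbb E\sum_{A\subset\eta}\ \sum_{\emptyset\ne J\subset A}G(A,J)\,\hat g(J). \tag{3}$$
We refer to (3) as *integrating out* $S$.

Write $D_SG(\xi)=G(S\oplus\xi)-G(\xi)$. If $G(\xi)=\sum_{S\subset\xi}g(S)$, then (1) gives
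$$\mathbb E[GG']-\mathbb EG\,\mathbb EG'=\int g(S)\,\mathbb ED_SG'(\eta)\,\nu(dS). \tag{4}$$
Now $D_SF(\xi)$ is the sum of $h(T)$ over the sets $T\subset S\oplus\xi$ that meet $S$. Hence (1)–(4) give
$$\sigma^2=\mathbb E\sum_{S\cap T\ne\emptyset}h(S)h(T)=\int\hat h^2\,d\nu. \tag{5}$$

Call a tuple of sets *connected* if its intersection graph is connected, and put
$$K_j=K_j(h)=\mathbb E\sum_{\substack{S_1,\dots,S_j\subset\eta\\ \text{connected}}}H(S_1)\cdots H(S_j).$$
These are the cumulants of $\bar F$ (compare [18]). We use this only for $K_1=\mathbb E\bar F$ and $K_2=\operatorname{Var}\bar F$, both of which are finite.

Call $G$ *increasing* if $G(\xi)\le G(\xi')$ whenever $\xi$ is a sub-configuration of $\xi'$. The next lemma is the Harris inequality for marked configurations, combined with a comparison in the style of Newman [19].

**Lemma 5.** *If $G$ and $\bar G$ are square integrable and both $\bar G+G$ and $\bar G-G$ are increasing, then $\operatorname{Var}G\le\operatorname{Var}\bar G$.*

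*Proof.* The difference of the variances is $\operatorname{Cov}(\bar G+G,\bar G-G)$. So it suffices to show that increasing functions $G_1,G_2$ have non-negative covariance. By clipping, we may assume that they are bounded. This also permits the value $+\infty$ on a null set.

Let $P_tG(\xi)=\mathbb EG(\xi\oplus\eta_t)$, where $\eta_t$ has intensity $t\mu$. This semigroup preserves increasing functions, and it has the bounded generator $G\mapsto\int\mathbb ED_{\{x\}}G\,\mu(dx)$. Therefore
$$\frac d{dt}P_t\big(P_{1-t}G_1\cdot P_{1-t}G_2\big)=P_t\int\mathbb E\big[D_{\{x\}}P_{1-t}G_1\cdot D_{\{x\}}P_{1-t}G_2\big]\,\mu(dx)\ge0.$$
Integrate over $t\in[0,1]$ and evaluate at $\xi=\emptyset$. ∎

## 3. A bound that is linear in the cumulants

In Sections 3–5 we normalize $\sigma=1$ and write $W(\xi)=F(\xi)-\mathbb EF$.

**Proposition 6.** *For every kernel, $d_K(F)\le C(K_3+K_4+K_5)$, where $C$ is absolute.*

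We may assume that the right side is finite. Put $\varepsilon=8K_3>0$.

### Step 1. Auxiliary functionals

For fixed $\xi$, expectations below are over the fresh marks. Define
$$\Gamma(\xi)=\int h(S)\,\mathbb ED_SF(\xi)\,\nu(dS)=\sum_{B\subset\xi}q(B),$$
where, for every $B$ including the empty set,
$$q(B)=\int h(S)\sum_{\emptyset\ne J\subset S}\mathbb Eh(J\oplus B)\,\nu(dS).$$
By (4), $\mathbb E\Gamma=1$. Define $\bar\Gamma$ and $\bar q\ge|q|$ in the same way, with $H$ in place of $h$. Put
$$M_1(\xi)=\int H(S)\,\mathbb E(D_S\bar F(\xi))^2\,\nu(dS),\qquad M_2(\xi)=\int\bar q(B)\,\mathbb ED_B\bar F(\xi)\,\nu(dB),$$
and let $M=M_1+2M_2$ and $R=\bar\Gamma+M$. Assign to $\bar F,\bar\Gamma,M_1,M_2$ the *types* $1,2,3,3$.

**Lemma 7.** *Each of these four functionals has the form $G(\xi)=\sum_{B\subset\xi}g(B)$ with $g\ge0$. If $G$ and $G'$ have types $j$ and $j'$, then*
$$\mathbb EG\le K_j,\qquad\langle G,G'\rangle:=\int g(B)\,\mathbb ED_BG'(\eta)\,\nu(dB)\le K_{j+j'}.$$

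*Proof.* Each functional can be written as
$$G(\xi)=\int\mathbb E\sum_{\mathbf S}H(S_1)\cdots H(S_j)\,\nu(dA).$$
The sum runs over the tuples $\mathbf S$ of subsets of $A\oplus\xi$ that satisfy the conditions in this table.

| $G$ | condition on the tuple | condition on $A$ |
|---|---|---|
| $\bar F$ | none | $A=\emptyset$ |
| $\bar\Gamma$ | $S_2$ meets $S_1$ | $A=S_1$ |
| $M_1$ | $S_2$ and $S_3$ meet $S_1$ | $A=S_1$ |
| $M_2$ | $S_2$ meets $S_1$; $S_3$ meets $S_2$ but not $S_1$ | $A=S_1\cup S_2$ |

In each case the tuple is connected and determines $A$. Grouping the terms by $B=\bigcup_iS_i\setminus A$ defines $g$, and (1) gives $\mathbb EG\le K_j$.

By (1), $\langle G,G'\rangle=\mathbb E\sum_{B\cap B'\ne\emptyset}g(B)g'(B')$. Apply (1) twice more, to absorb the integration variables $A$ and $A'$ into $\eta$. The result is the expected sum of $\prod H(S_i)\prod H(S'_i)$ over the pairs of admissible tuples in $\eta$ for which

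* $A$ is disjoint from $\bigcup S_i'$,
* $A'$ is disjoint from $\bigcup S_i$, and
* $B\cap B'\ne\emptyset$.

Each pair occurs once, and its concatenation is a connected $(j+j')$-tuple. ∎

In particular, $R<\infty$ almost surely. From now on we consider only configurations with $R<\infty$.

Let $\omega(z)=\int_0^z\min(2,t/\varepsilon)\,dt$, and define
$$\Theta(\xi)=\int H(S)\,\mathbb E\,\omega(D_S\bar F(\xi))\,\nu(dS),\qquad Y=|\Gamma-1|+\Theta.$$
Since $\omega(z)\le z^2/(2\varepsilon)$, we have $\mathbb E\Theta\le K_3/(2\varepsilon)=1/16$.

For $\xi\subset\xi'$ write $\nabla G=G(\xi')-G(\xi)$. Realizing $S\oplus\xi$ inside $S\oplus\xi'$, we have
$$|D_SF|\le D_S\bar F,\qquad|\nabla D_SF|\le\nabla D_S\bar F. \tag{6}$$
Hence $|\nabla\Gamma|\le\nabla\bar\Gamma$ and $0\le\nabla\Theta\le2\nabla\bar\Gamma$. By (4) and Lemma 7, $\operatorname{Var}\bar\Gamma\le K_4$. Lemma 5 then gives $\operatorname{Var}\Gamma\le K_4$ and $\operatorname{Var}\Theta\le4K_4$.

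Define the cutoff
$$\phi(\xi)=\min\big\{1,\ (2-4Y(\xi)-4M(\xi))_+\big\}.$$
It equals $1$ when $Y+M\le1/4$, and it vanishes when $Y+M\ge1/2$. Also
$$|\nabla\phi|\le12\,\nabla R. \tag{7}$$

Let $Y_0=|\Gamma-1|+|\Theta-\mathbb E\Theta|$. If $Y>1/8$, then $Y_0>1/16$, and so $Y\le2Y_0\le32Y_0^2$. Since $\mathbb EY_0^2\le9K_4$, we obtain
$$\mathbb E[(1-\phi)Y]\le32\,\mathbb EY_0^2+\tfrac18\,\mathbb P(M>\tfrac18)\le288K_4+3K_3. \tag{8}$$

### Step 2. A band-limited Stein equation

For $p\in\{1,\infty\}$, let $\mathcal B^p$ be the closed, translation-invariant subspace of $L^p(\mathbb R)$ consisting of the functions whose Fourier transform is supported in $[-1/\varepsilon,1/\varepsilon]$. Its elements are smooth and bounded. Bernstein's inequality [2, Chapter 11] states that $\|v'\|_p\le\|v\|_p/\varepsilon$ on $\mathcal B^p$. Thus
$$\|v(\cdot+t)-v\|_p\le\min(2,|t|/\varepsilon)\,\|v\|_p,\qquad v\in\mathcal B^p. \tag{9}$$

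Let $\zeta$ have density $(1-\cos x)/(\pi x^2)$. Its characteristic function is $(1-|t|)_+$. Put $b_z(x)=\mathbb P(x+\varepsilon\zeta\le z)$. The smoothing inequality [8, §XVI.3, Lemma 1] gives
$$d_K(F)\le2\sup_z|\mathbb Eb_z(W)-\mathbb Eb_z(\mathcal N)|+4\varepsilon. \tag{10}$$

Fix $z$. Let $f$ be the unique bounded solution of $f'(x)-xf(x)=b_z(x)-\mathbb Eb_z(\mathcal N)$, and put $u=f'$. We claim that
$$u\in\mathcal B^\infty,\qquad\|u\|_\infty\le1,\qquad\|u(\cdot+t)-u\|_1\le2|t|. \tag{11}$$

For the indicator of a half-line $(-\infty,z]$, the Stein solution satisfies $|f'|\le1$, and $xf(x)$ is increasing with total increase at most $1$ [4, Lemma 2.3]. Both properties survive averaging over $\zeta$. The equation then gives $\|u'\|_1\le2$. This proves the two inequalities in (11).

Next,
$$f(x)=-\int_0^1\mathbb E\,b_z'\big(sx+\sqrt{1-s^2}\,\mathcal N\big)\,ds,$$
as one checks by differentiating $\mathbb Eb_z(sx+\sqrt{1-s^2}\mathcal N)$ in $s$. The function $b_z'$ is the Fourier transform of a finite complex measure on $[-1/\varepsilon,1/\varepsilon]$. Since $0\le s\le1$, the same is true of $f$ and of $u$. This proves (11).

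### Step 3. Decomposing the Stein error

Define the convolution operator
$$(Q_\xi v)(x)=\int h(S)\,\mathbb E\int_0^{D_SF(\xi)}v(x+t)\,dt\ \nu(dS).$$
Its convolution kernel has $L^1$ norm at most $\bar\Gamma(\xi)$, so it acts on $\mathcal B^p$. By (9), $\|Q_\xi-\Gamma(\xi)I\|\le\Theta(\xi)$ on $\mathcal B^p$. Together with (6), this gives the operator norm bounds
$$\|Q_\xi-I\|\le Y(\xi),\qquad\|\nabla Q\|\le\nabla\bar\Gamma. \tag{12}$$

By (4), $\mathbb E[Wf(W)]=\mathbb E(Q_\eta u)(W)$. In view of (10), we must bound
$$\mathcal E=\mathbb E(Q_\eta u-u)(W).$$

Define
$$\psi_\xi(x)=\int h(S)\,\mathbb E\!\int_0^{D_SF(\xi)}\!\big(u(x+t)-u(x)\big)\,dt\,\nu(dS)+\int q(B)\,\mathbb E\big[u(x+D_BF(\xi))-u(x)\big]\,\nu(dB).$$
The first summand equals $(Q_\xi u-\Gamma(\xi)u)(x)$. By (6) and (11), $\psi_\xi\in\mathcal B^1$ and
$$\|\psi_\xi\|_1\le M(\xi),\qquad\|\nabla\psi\|_1\le\nabla M. \tag{13}$$
For the second bound we used that $|\int_s^{s'}2|t|\,dt|\le r'^2-r^2$ whenever $|s|\le r$ and $|s'-s|\le r'-r$.

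Now split
$$\mathcal E=\mathbb E\big[(1-\phi)(Q_\eta u-u)(W)\big]+\mathbb E\big[\phi\,(Q_\eta u-\Gamma u)(W)\big]+\mathbb E\big[(\Gamma-1)\,\phi\,u(W)\big].$$
The first term is controlled by (12) and (8). To the last term apply (4) with $G=\Gamma$, using
$$D_B[\phi\,u(W)]=\phi\,\big[u(W+D_BF)-u(W)\big]+(D_B\phi)\,u(W+D_BF).$$
The first part of this expression combines with the middle term of $\mathcal E$ to give $\mathbb E[\phi\,\psi_\eta(W)]$. By (7) and Lemma 7, the second part contributes at most $12\langle\bar\Gamma,R\rangle\le12(K_4+3K_5)$ in absolute value. Hence
$$|\mathcal E|\le\big|\mathbb E[\phi\,\psi_\eta(W)]\big|+C(K_3+K_4+K_5). \tag{14}$$

### Step 4. Inverting the operator

If $\phi(\xi)>0$, then $\|Q_\xi-I\|\le1/2$ and $\|\psi_\xi\|_1\le1/2$. The Neumann series therefore inverts $Q_\xi$ on $\mathcal B^1$, measurably in $\xi$, and $\|Q_\xi^{-1}\|\le2$. Put
$$v_\xi=\phi(\xi)\,Q_\xi^{-1}\psi_\xi,$$
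with $v_\xi=0$ when $\phi(\xi)=0$. Then $Q_\xi v_\xi=\phi(\xi)\psi_\xi$ pointwise, because both sides are continuous. Moreover,
$$\|v_\xi\|_1\le\min(1,2M(\xi)),\qquad\|\nabla v\|_1\le16\,\nabla R. \tag{15}$$

To check the second bound, suppose first that $\phi$ vanishes at $\xi$ or at $\xi'$. Then $\|\nabla v\|_1\le|\nabla\phi|$. Otherwise, the identity $Q_{\xi'}^{-1}-Q_\xi^{-1}=-Q_{\xi'}^{-1}(\nabla Q)Q_\xi^{-1}$ gives
$$\|\nabla v\|_1\le|\nabla\phi|+2\|\nabla Q\|+2\|\nabla\psi\|_1.$$
In both cases the bound follows from (7), (12) and (13).

Let $w_\xi(x)=\int_{-\infty}^xv_\xi(t)\,dt$, and consider the bounded functional $G(\xi)=w_\xi(W(\xi))$. We have
$$D_SG(\eta)=\int_0^{D_SF}v_\eta(W+t)\,dt+(w_{S\oplus\eta}-w_\eta)(W+D_SF).$$
By (15), the last term is at most $16D_SR$ in absolute value. Multiply by $h(S)$, integrate, and use (4). This gives
$$\big|\mathbb E[WG]-\mathbb E[\phi\,\psi_\eta(W)]\big|\le16\langle\bar F,R\rangle\le16(K_3+3K_4).$$

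Finally, $|\mathbb E[WG]|\le2\,\mathbb E[|W|M]$. Write $M(\xi)=\sum_{B\subset\xi}g(B)$. By (1) and $\mathbb E|W|\le1$,
$$\mathbb E[|W|M]=\int g(B)\,\mathbb E|W+D_BF|\,\nu(dB)\le\mathbb EM+\langle M,\bar F\rangle\le3K_3+3K_4.$$
Together with (14) and (10), this proves Proposition 6. ∎

## 4. Truncation and the upper bounds

For non-empty $S$, let $\rho(S)=\max_{\emptyset\neq J\subset S}\ell_*(J)$. The next lemma is a Rosenthal-type estimate; compare [9].

**Lemma 8.** *For $1\le k\le5$ and every Borel set $E\subset[0,\infty]$,*
$$\mathbb E\sum_{\substack{S_1,\dots,S_k\subset\eta\\\text{connected}}}\mathbf 1\{\max_i\rho(S_i)\in E\}\prod_iH(S_i)\le k!\int\ell_*^k\,\mathbf 1\{\ell_*\in E\}\,d\nu.$$

*Proof.* Every connected tuple can be reordered so that $\rho(S_1)$ is maximal and each $S_i$ with $i\ge2$ meets $A_{i-1}=S_1\cup\dots\cup S_{i-1}$. Restricting to such tuples costs at most a factor $k!$. For these tuples, $\ell_*(S_i\cap A_{i-1})\le\rho(S_1)$.

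Since $\sum_{i<k}|A_i|\le4\sum_i|S_i|$, we have
$$\prod_{i\le k}H(S_i)\le\prod_{i\le k}H_*(S_i)\prod_{i<k}2^{-|A_i|}.$$
Integrate out $S_k,\dots,S_2$ in turn. Step $i$ produces a sum of at most $2^{|A_{i-1}|}$ terms $\ell_*(J)$, each at most $\rho(S_1)$. What remains is at most
$$\mathbb E\sum_{S}H_*(S)\,\rho(S)^{k-1}\mathbf 1\{\rho(S)\in E\}\le\mathbb E\sum_SH_*(S)\sum_{\emptyset\ne J\subset S}\ell_*(J)^{k-1}\mathbf 1\{\ell_*(J)\in E\}.$$
Now apply (2). ∎

Call $S$ *good* if $\rho(S)\le1$, and *bad* otherwise. Let $h'=h\mathbf 1\{\text{good}\}$, with associated statistic $F'$. Lemma 8, with $E=[0,1]$ and $E=(1,\infty]$, gives
$$K_k(h')\le k!\,L_*\qquad(k=3,4,5), \tag{16}$$
$$\mathbb E\sum_{S\text{ bad}}H(S)\le L_*,\qquad\mathbb E\sum_{\substack{S\cap T\ne\emptyset\\S\text{ or }T\text{ bad}}}H(S)H(T)\le2L_*. \tag{17}$$

**Proof of Theorem 1(a).** We may assume $L_*\le1/4$. By (1), (5) and (17),
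$$\mathbb P(F\ne F')\le\nu(\ell_*>1)\le L_*,\qquad|\mathbb EF-\mathbb EF'|\le L_*,\qquad|\operatorname{Var}F'-1|\le2L_*.$$
In particular $\operatorname{Var}F'\ge1/2$, so Proposition 6 and (16) give $d_K(F')\le CL_*$. The normal laws with the means and variances of $F$ and of $F'$ are within Kolmogorov distance $CL_*$ of each other. The triangle inequality finishes the proof. ∎

**Proof of Theorem 1(b).** We have $\ell_*\le16^m\ell$, so $L_*\le16^{3m}L$. This gives the first inequality.

For $\emptyset\ne J\subset\eta$, let $N_J=\sum_{J\subset S\subset\eta}H(S)$. Computed in $J\oplus\eta$, this quantity has mean $\ell(J)$. The function $t^3/(1+t)$ is convex on $[0,\infty)$ and lies between $\Psi/2$ and $\Psi$. Jensen's inequality and (1) therefore give
$$L\le2\,\mathbb E\sum_{J\neq\emptyset}\Psi(N_J)=2\,\mathbb E\sum_{S,T}H(S)H(T)\sum_{\emptyset\ne J\subset S\cap T}(1\wedge N_J).$$
Since $N_J\le N_x$ for $x\in J$, the inner sum is at most $2^m\sum_{x\in S\cap T}(1\wedge N_x)$. Hence $L\le2^{m+1}\Lambda$. ∎

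## 5. The lower bound: proof of Theorem 1(c)

Let $h\ge0$ have order $m$.

### Step 1. A monotone coupling

We construct a zero-bias coupling in the sense of [10]. Choose $(A,S,T)$ by giving weight $h(S)h(T)\,\nu(dA)$ to each representation $A=S\cup T$ with $S\cap T\neq\emptyset$. By (5), this defines a probability law. Independently, take $\eta$, the fresh marks of $A\oplus\eta$, and a uniform variable $\tau$ on $[0,1]$. Write $\tilde{\mathbb E}$ for the joint expectation, and put
$$Z=D_AF(\eta),\qquad Z_0=F\big((A\oplus\eta)\setminus S\big)-F(\eta),\qquad V=(1-\tau)Z_0+\tau Z.$$
Since $h\ge0$, we have $0\le Z_0\le Z$, and so $\tau Z\le V\le Z$.

For bounded $f$ with bounded continuous derivative, (4) and (1) give
$$\begin{aligned}\mathbb E[Wf(W)]&=\mathbb E\sum_Sh(S)\big[f(W(\eta))-f(W(\eta\setminus S))\big]\\&=\mathbb E\sum_{S\cap T\neq\emptyset}h(S)h(T)\int_0^1f'\big((1-t)W(\eta\setminus S)+tW(\eta)\big)\,dt\\&=\tilde{\mathbb E}f'(W+V).\end{aligned} \tag{18}$$

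Put $\Lambda_0=\tilde{\mathbb E}[1\wedge Z]$. The variable $Z$ is the total weight of the sets meeting $S\cup T$, which is at least $N_x$ for each $x\in S\cap T$. By (1) and Section 4,
$$L\le2^{m+1}\Lambda\le m\,2^{m+1}\Lambda_0. \tag{19}$$

### Step 2. A weighted estimate

We show that there is $\kappa=\kappa(m)\ge1$ with
$$\tilde{\mathbb E}\big[|W|(1\wedge Z)\big]\le\kappa\Lambda_0. \tag{20}$$

Let $W'=F'-\mathbb EF'$. By (17), $\mathbb E|W-W'|\le2L_*$. By (5), $\mathbb E|W'|\le1$. The pair $(S,T)$ is independent of $\eta$, and by (17) it contains a bad set with probability at most $2L_*$. Hence the left side of (20) is at most
$$4L_*+\mathbb E\sum_{\substack{S\cap T\ne\emptyset\\T'\cap(S\cup T)\ne\emptyset}}h'(S)h'(T)h(T')\,\big|W'(\eta\setminus(S\cup T))\big|.$$

Note that $\widehat{h'}\le1$ everywhere. Indeed, if $\ell_*(J)>1$, then every superset of $J$ is bad, and otherwise $\widehat{h'}(J)\le\ell_*(J)\le1$.

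Apply (1) to $S\cup T\cup T'$, and put $B=T'\setminus(S\cup T)$. The last factor in the sum is then replaced by
$$\mathbb E|W'(B\oplus\eta)|\le1+\sum_{\emptyset\ne J\subset B}\widehat{h'}(J)\le2^m.$$

It remains to bound the expected sum of $h'(S)h'(T)h(T')$. The terms with $T'$ good contribute at most $K_3(h')\le6L_*$. If $T'$ is bad, we may assume that $S$ meets $T'$, at the cost of a factor $2$. Integrating out $T$ and then $S$, and using (17), bounds these terms by $2\cdot8^mL_*$.

Thus the left side of (20) is at most $C_mL$, and (20) follows from (19).

### Step 3. A test function

Let $p(x)=\log(1+e^{-x})$, so that $p''>0$. Fix a smooth $\vartheta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. For $r\ge2\kappa$, put $f(x)=\vartheta(x/r)p(x)$. Then $f$ is bounded, and $|f'|,|f''|\le C_0$ with $C_0$ independent of $r$.

Let $c_1=\min_{|x|\le2\kappa+1}p''(x)$. The increment $X=f'(W+V)-f'(W)$ has three properties:

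* $X\ge0$ if $W\ge-r$;
* $X\ge c_1(1\wedge V)\ge c_1\tau(1\wedge Z)$ if $|W|\le2\kappa$;
* $|X|\le2C_0(1\wedge Z)$ always.

By (20), $\tilde{\mathbb E}[(1\wedge Z)\mathbf 1\{|W|>s\}]\le\kappa\Lambda_0/s$ for every $s>0$. Therefore
$$\tilde{\mathbb E}X\ge\frac{c_1}4\Lambda_0-\frac{2C_0\kappa}r\Lambda_0\ge\frac{c_1}8\Lambda_0$$
once $r=r(m)$ is large enough.

Let $g(x)=xf(x)-f'(x)$. This function depends only on $m$, has an integrable derivative, and satisfies $\mathbb Eg(\mathcal N)=0$. By (18),
$$\tilde{\mathbb E}X=\mathbb Eg(W)-\mathbb Eg(\mathcal N)\le\|g'\|_1\,d_K(F).$$
Together with (19), this proves $d_K(F)\ge c_m\Lambda$.

For the last assertion of (c) we may assume $\mathbb EF^3<\infty$. Then (18) also holds for $f(x)=x^2$, and gives $\mathbb EW^3=2\tilde{\mathbb E}V\ge\tilde{\mathbb E}Z\ge\Lambda_0$. Now use (b) and (19). ∎

**Remark (Wasserstein distance).** Identity (18) also holds for signed $h$, with a signed weight on $(A,S,T)$ and $|V|\le D_A\bar F$. Stein solutions for 1-Lipschitz test functions satisfy $|f''|\le2$ [4, Lemma 2.4]. Hence the Wasserstein distance from $W$ to $\mathcal N$ is at most $2K_3$, which by Lemma 8 is at most $12\int\ell_*^3\,d\nu$.

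## 6. Applications to the random complex

Now let $h(S)=a_{|S|-1}\mathbf 1\{S\text{ is a simplex}\}$ and $\sigma^2=\operatorname{Var}\chi_a$. The functions $\hat h,\ell,\ell_*$ vanish outside simplices.

Put $\deg(S)=\min_{x\in S}\deg(x)$. If $S\oplus B$ is a simplex, then every point of $B$ is joined to every point of $S$. So for $S\neq\emptyset$ and $t\ge0$,
$$\int t^{|B|}\,\mathbb P(S\oplus B\text{ is a simplex})\,\nu(dB)\le e^{t\deg(S)}. \tag{21}$$

The following variance bound holds for arbitrary connection functions and arbitrary signs of the $a_j$.

**Lemma 9.**
$$\operatorname{Var}\chi_a\ge\mathbb E\sum_{\text{simplices }S\subset\eta}a_{|S|-1}^2\,2^{-|S|}e^{-2\deg(S)}.$$

*Proof.* For $S\neq\emptyset$, the second form of (1) gives
$$\int(-1)^{|B|}\,\mathbb E\hat h(S\oplus B)\,\nu(dB)=\int\mathbb Eh(S\oplus A)\sum_{B\subset A}(-1)^{|B|}\,\nu(dA)=h(S).$$
The integrals converge absolutely because $|a_j|\le b^{j+1}$. By Cauchy–Schwarz and (21),
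$$h(S)^2\le e^{2\deg(S)}\int2^{-|B|}\,\mathbb E\big[\hat h(S\oplus B)^2\big]\,\nu(dB).$$
Multiply by $2^{-|S|}e^{-2\deg(S)}$ and integrate over $S\ne\emptyset$. By (1), the right side becomes $\int(1-2^{-|A|})\hat h(A)^2\,\nu(dA)$, which is at most $\sigma^2$ by (5). ∎

### Proof of Theorem 2

(i) By (21), $\ell_*(S)\le(16b)^{|S|}e^{16bd_*}$. Choosing one vertex of each simplex and using (21) again gives
$$\mathbb E\sum_{\text{simplices }S}t^{|S|}\le nte^{td_*}.$$
Hence $\int\ell_*^k\,d\nu\le Cn$ for $k=2,3$. In particular $\sigma^2\le Cn$. Lemma 9 gives $\sigma^2\ge a_0^2e^{-2d_*}n/2$. Theorem 1(a) now yields $d_K(\chi_a)\le Cn^{-1/2}$.

(ii) By (21), $\ell\le e^{d_*}\|a\|_\infty$. By Cauchy–Schwarz and (21),
$$\ell(S)^2\le e^{d_*}\int\mathbb E\big[H(S\oplus B)^2\big]\,\nu(dB).$$
Integrating this and using Lemma 9, we get
$$\sigma^2\le\int\ell^2\,d\nu\le2^{\alpha+1}e^{d_*}\sum_ja_j^2\,\mathbb Ef_j\le C\sigma^2.$$
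Thus $L\le\sigma^{-3}\int\ell^3d\nu\le C\|a\|_\infty/\sigma$, and Theorem 1(b) applies.

For the lower bounds in (i) and (ii), suppose that $\chi_a$ is integer valued. By Chebyshev's inequality, some set of at most $4\sigma+1$ integers carries mass at least $3/4$. The Kolmogorov distance to a continuous law is at least half the largest atom. Hence $d_K(\chi_a)\ge3/(32\sigma+8)$. ∎

### Proof of Theorem 3

We use the following averaging fact. Let $Y_x$ be a sum of non-negative, translation-invariant weights over simplices containing $x$, or over pairs of such simplices. Let $Y_o(\mathcal O')$ be its value at the added vertex when the window is $\mathcal O'$. By (1),
$$\frac1{|\mathcal O|}\,\mathbb E\sum_{x\in\eta}Y_x=\frac\beta{|\mathcal O|}\int_{\mathcal O}\mathbb EY_o(\mathcal O-y)\,dy\ \longrightarrow\ \beta\,\mathbb EY_o(\mathbb R^d)\in[0,\infty]. \tag{22}$$
To see the convergence, note that $Y_o$ is monotone in the window. For each fixed $r$, the proportion of $y\in\mathcal O$ whose $r$-ball lies in $\mathcal O$ tends to one, by convexity. Monotone convergence as $r\to\infty$ gives (22).

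*Covariances.* Let $Y_x=\sum|S\cap T|^{-1}$, summed over $i$-simplices $S\ni x$ and $j$-simplices $T\ni x$. Polarizing (5) gives $\operatorname{Cov}(f_i,f_j)=\mathbb E\sum_xY_x$. Since $Y_o\le N_o^2$, the covariance matrix divided by $|\mathcal O|$ has a finite limit $\Sigma$.

*Non-degeneracy.* Let $\deg_\infty$ be the expected degree in the whole space. It is almost surely finite at the added vertex, since $\mathbb EN_o<\infty$. For $j\le\alpha$, apply (22) to
$$Y_x=\frac{e^{-2\deg_\infty(x)}}{j+1}\,\#\{j\text{-simplices containing }x\}.$$
Each limit is positive. Lemma 9 then gives $\operatorname{Var}\chi_a\ge c\|a\|_\infty^2|\mathcal O|$ for all sufficiently large windows, uniformly in $a$. Thus $\Sigma$ is positive definite.

*Normal approximation.* For $\|a\|_\infty=1$, Theorem 1(b), (1) and monotonicity in the window give
$$d_K(\chi_a)\le C|\mathcal O|\,\mathbb E\Psi\Big(\frac{N_o}{\sqrt{c|\mathcal O|}}\Big)\le C'\,\mathbb E\Big[N_o^2\min\Big(1,\frac{N_o}{\sqrt{|\mathcal O|}}\Big)\Big].$$
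This tends to zero by dominated convergence. It is $O(|\mathcal O|^{-\delta/2})$ if $\mathbb EN_o^{2+\delta}<\infty$. The Cramér–Wold theorem gives the joint limit.

*Necessity.* For $a=(1,\dots,1)$, (5) gives $\mathbb E\sum_xN_x^2\le(\alpha+1)\operatorname{Var}\chi_a$. Apply (22) to $Y_x=N_x^2$. ∎

### Proof of Theorem 4

Call the second coordinate of a point its *time*, and put $w(v)=\min(v^{-\gamma},n)$. Direct integration shows that a point with time $v$ has on average at most $c_0=2\theta/(1-\gamma)$ earlier neighbours, and at most $Cw(v)$ later neighbours. For a clique $S$, let $v(S)$ be the time of its latest vertex.

*Upper estimates.* The latest vertex of a clique $S\cup B$ is either the latest vertex of $S$ or one of its later neighbours. All other vertices of $S\cup B$ are earlier neighbours of that vertex. Hence, when all $|a_j|\le1$,
$$\ell_*(S)\le16^{|S|}e^{16c_0}\big(1+16Cw(v(S))\big)\le C'16^{|S|}w(v(S)).$$
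Likewise, for $G\ge0$,
$$\mathbb E\sum_{\text{cliques }S}t^{|S|}G(v(S))\le nte^{tc_0}\int_0^1G(v)\,dv.$$
Since $\Psi(st)\le s^3\Psi(t)$ for $s\ge1$, we obtain
$$\sigma^2\le Cn\int_0^1w^2\,dv,\qquad L_*\le Cn\int_0^1\Psi(w/\sigma)\,dv. \tag{23}$$

*Lower estimates for $f_j$.* Let $x$ be a point with time $v\le1/2$. It is adjacent to every point with time in $[1/2,1]$ within distance $\theta v^{-\gamma}$. Also, any two points within distance $\theta$ are adjacent. For large $n$, the neighbourhood of $x$ therefore contains at least $cw(v)$ disjoint boxes of measure $\theta/2$, in each of which all points are adjacent. So $\ell(\{x\})\ge c'w(v)$.

Since $w$ is non-increasing, the singletons in (5) and in $L$ give the reverse inequalities in (23), up to constants. By Theorem 1(c),
$$\sigma^2\asymp n\int_0^1w^2\,dv,\qquad d_K(f_j)\asymp n\int_0^1\Psi(w/\sigma)\,dv.$$

*Evaluation.*

* If $\gamma<1/2$, then $\sigma^2\asymp n$. With $v_n=n^{-1/(2\gamma)}$,
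$$d_K(f_j)\asymp n^{-1/2}\int_{v_n}^1v^{-3\gamma}\,dv+\int_0^{v_n}w^2\,dv.$$
The first term has order $r_n$. The second is $O(n^{1-1/(2\gamma)})$, which is $O(r_n)$.
* If $\gamma=1/2$, then $\sigma^2\asymp n\log n$. The range $n^{-2}\le v\le\sigma^{-2}$ contributes $n\sigma^{-2}\log(n^2/\sigma^2)\asymp1$.
* If $\gamma>1/2$, then $\sigma^2\asymp n^{3-1/\gamma}=o(n^2)$. The range $v\le n^{-1/\gamma}$ contributes $n^{3-1/\gamma}/\sigma^2\asymp1$.

For the Euler characteristic, Lemma 9 applied to the vertices with time at least $1/2$ gives $\sigma^2\ge cn$. Theorem 1(a) and (23) then give $d_K=O(r_n)$. ∎

### Two further regimes

*Growing intensity.* If $\chi_a$ is truncated at $\alpha$ and $n\ge1$, then $\ell(S)\le Cn^{\alpha+1-|S|}$, so $\int\ell^3d\nu\le Cn^{3\alpha+1}$. In the setting of [20, Theorem 6.2], $\sigma^2\asymp n^{2\alpha+1}$. Theorem 1(b) therefore recovers the rate $n^{-1/2}$ proved there.

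*Constant connection functions.* Let $\varphi_j\equiv p_j>0$, where the $p_j$ may depend on $n$ in any way, and let $F=f_k$. On $j$-simplices, $\ell=\binom{k+1}{j+1}\mathbb Ef_k/\mathbb Ef_j$. With $\Phi=\min_{0\le j\le k}\mathbb Ef_j$, (5) gives $\sigma^2\asymp_k(\mathbb Ef_k)^2/\Phi$. Theorem 1(c) then gives, uniformly in all parameters,
$$d_K(f_k)\asymp_k\sum_{j=0}^k\frac{\Phi}{\mathbb Ef_j}\min\Big(1,\frac{\sqrt\Phi}{\mathbb Ef_j}\Big)\asymp_k\min\big(1,\Phi^{-1/2}\big).$$
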